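\documentclass{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prp}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\Sz}{\mathcal{S}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Kern}{\mathcal{K}}
\newcommand{\lie}{\mathfrak}
\newcommand{\Rn}{\R^n\setminus\{0\}}
\newcommand{\wt}{\langle\cdot\rangle}
\DeclareMathOperator{\supp}{supp}
\newcommand{\HI}[2]{{\rm(I$_{#1,#2}$)}}
\newcommand{\HJ}[2]{{\rm(J$_{#1,#2}$)}}
\newcommand{\HP}[2]{{\rm(P$_{#1,#2}$)}}

\begin{document}
\title[Joint spectral multipliers: a short proof]{A short proof of the joint spectral multiplier theorems on homogeneous Lie groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

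\begin{abstract}
We give a short proof of Martini's Mihlin-H\"ormander and Marcinkiewicz theorems for homogeneous weighted subcoercive systems, with the same regularity thresholds. Both are deduced from a single Calder\'on-Zygmund estimate, which turns $L^1$ bounds for individual kernels into a square function bound with no loss of derivatives. The argument needs no strong maximal function, no analysis on a product group, and no trace or interpolation theorem for Besov spaces.
\end{abstract}

\maketitle

\section{Introduction}

Strongly commuting self-adjoint operators $L_1,\dots,L_n$ on an $L^2$ space have a joint spectral resolution $E$, so that each bounded Borel function $m$ on $\R^n$ gives a bounded operator $m(L)=\int m\,dE$. A multiplier theorem says how many derivatives of $m$ make $m(L)$ bounded on $L^p$ as well. For the partial derivatives on $\R^n$, the standard answers are the theorems of Mihlin-H\"ormander and of Marcinkiewicz.

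For a sublaplacian on a stratified group, half the homogeneous dimension is enough \cite{Ch,MaMe}. On Heisenberg and related groups, half the topological dimension suffices \cite{He,MS,HZ}, and joint functions of the sublaplacian and the central derivatives are treated in \cite{MRS}. Martini \cite{M2} proved theorems of both types for all \emph{homogeneous weighted subcoercive systems}, which are the multi-variate analogues of Rockland operators. Later work includes an abstract Mihlin-H\"ormander theorem \cite{M3}, and Marcinkiewicz theorems on direct products \cite{CDLWY} and, at the cost of more derivatives, for general commuting operators \cite{Wr}. We know of no other proof of the Marcinkiewicz theorem of \cite{M2} in its full generality.

The two theorems are as follows. Let $L_1,\dots,L_n$ be such a system on a homogeneous group with polynomial growth of degree $Q$. Let $\epsilon_t$ be the associated dilations of $\R^n$ and $\sigma$ the Plancherel measure, and set
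\begin{equation}\label{eq:sd}
(s,d)=\begin{cases}
(Q/2,\,1)&\text{in general,}\\
(Q/2,\,d)&\text{if $\sigma$ is locally $d$-bounded (\S\ref{s:weighted}),}\\
((Q-h)/2,\,1)&\text{if the group is $h$-capacious (\S\ref{s:improved}).}
\end{cases}
\end{equation}
Then $m(L)$ is of weak type $(1,1)$ and bounded on $L^p$ for $1<p<\infty$, provided that
\[
\|m\|_{M_\epsilon B^\beta_q}=\sup_{t>0}\|(m\circ\epsilon_t)\,\eta\|_{B^\beta_q}<\infty
\]
for some $q\in[1,\infty]$ and
\begin{equation}\label{eq:threshold}
\beta>s+\frac nq-\frac d{\max\{2,q\}}.
\end{equation}
Here $\eta$ is a cut-off on an annulus and $B^\beta_q$ is a Besov space. For the second theorem, take $\ell$ such systems, on groups $G_1,\dots,G_\ell$, and homomorphisms of the $G_l$ into an arbitrary connected Lie group $G$. Suppose that the images $L^\flat$ of all the operators commute strongly, and that $m(\lambda_1,\dots,\lambda_\ell)=0$ whenever some $\lambda_l\in\R^{n_l}$ vanishes. Then $m(L^\flat)$ is bounded on $L^p(G)$ for $1<p<\infty$, provided that
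\[
\|m\|_{M_\gimel S^{\vec\beta}_qB}=\sup_{t_1,\dots,t_\ell>0}\|(m\circ\gimel_{\vec t})\,\eta_1\otimes\dots\otimes\eta_\ell\|_{S^{\vec\beta}_qB}<\infty,
\]
where $\gimel_{\vec t}=\epsilon_{1,t_1}\times\dots\times\epsilon_{\ell,t_\ell}$ and each $\beta_l$ satisfies \eqref{eq:threshold} for the $l$-th system. We prove both statements, together with their conditional forms \cite[Theorems 4.6 and 5.7]{M2}, in Theorems~\ref{thm:P}, \ref{thm:MH} and \ref{thm:Marc}. No result of \cite{M2} is used.

In \cite{M2} the kernel estimates depend on Triebel's trace theorem, on interpolation of Besov spaces and, in the capacious case, on a subcoercive operator on $G\times G$. The Marcinkiewicz theorem then has its own proof, which requires weighted estimates on $G_1\times\dots\times G_\ell$, the strong maximal theorem of \cite{Ch2} and transference of maximal operators. We avoid all of these.

The main point is that, if $(e_\nu)$ is an orthonormal basis of a Hilbert space of multipliers, then
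\[
\sum_\nu|e_\nu(L)\phi(x)|^2=\sup_{\|f\|\le1}|f(L)\phi(x)|^2 .
\]
Hence an $L^1$ bound for the kernel of each single $f$ already controls this square function on $L^\infty$. The Calder\'on-Zygmund argument that proves the first theorem sums such bounds over all scales and gives a square function estimate for $2\le p<\infty$. Square function estimates can be transferred to $G$ and composed, and this proves the second theorem. The Hilbert spaces are weighted $L^2$ spaces, one for each dyadic frequency of the multiplier.

The separate tools are known. Lemma~\ref{lem:crude} follows the method of \cite{Hu} and \cite[\S6.B]{FS}, in the multi-variate form of \cite[\S2]{M2}. Matching the frequency of a multiplier with the radius of a ball imitates the use of finite propagation speed, as in \cite{CS}. The idea behind \S\ref{s:improved} is due to Hebisch and Zienkiewicz \cite{HZ}, and its general formulation to \cite{M2}; we only shorten the argument. The passage from square functions to multipliers goes back to Stein and to \cite{CGT}; see also \cite{Kr,MNSS}, and \cite{Kim} for multi-parameter Hankel multipliers. Vector-valued singular integrals originate in \cite{BCP}, and it is known that H\"ormander's condition may be tested on one vector at a time (cf.\ \cite{HW}). Our contribution is to combine these tools so that the multi-parameter theorem follows from one-parameter $L^1$ estimates.

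\subsection*{Notation and preliminary remarks}
Until \S\ref{s:marc}, $G$ is a homogeneous group, identified with its Lie algebra $\lie g$. Its dilations $\delta_t$ are normalized to have degrees at least $1$, and $Q_\delta$ is the homogeneous dimension. Let $|x|$ be the distance of $x$ from the identity in a left-invariant Riemannian metric, $\langle x\rangle=1+|x|$ and $B_r=\{|x|\le r\}$. Thus $|B_r|\le Cr^Q$ for $r\ge1$, and $\wt^{-Q}\in L^2(G)$. Let $|\cdot|_\delta$ be a symmetric subadditive homogeneous norm \cite{HS}, and $V_r=\{|x|_\delta\le r\}$. Subadditivity gives $|x|_\delta\le C\langle x\rangle$. We write $\phi*k(x)=\int\phi(xy^{-1})k(y)\,dy$ and $\pi(k)=\int k(y)\pi(y^{-1})\,dy$.

A homogeneous weighted subcoercive system consists of commuting, formally self-adjoint, homogeneous left-invariant differential operators $L_1,\dots,L_n$ generating an algebra that contains a weighted subcoercive operator \cite{tER,M1}. The dilation $\epsilon_t$ multiplies $\lambda_i$ by $t^{\deg L_i}$. We use the following basic facts from \cite{M1}; the heat kernel bound in (c) is due to \cite{tER}, see \cite[Theorem 2.3]{M1}.
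\begin{itemize}
\item[(a)] The $L_i$ are essentially self-adjoint and commute strongly. For bounded $m$ one has $m(L)\phi=\phi*\breve m$, and the kernel $\breve m=\Kern m$ satisfies $\|\breve m\|_2=\|m\|_{L^2(\sigma)}$. The Radon measure $\sigma$ has the joint spectrum as its support.
\item[(b)] $\Kern(m\circ\epsilon_t)=t^{-Q_\delta}\breve m\circ\delta_{1/t}$ and $\sigma(\epsilon_tA)=t^{Q_\delta}\sigma(A)$. In particular $E(\{0\})=0$.
\item[(c)] There is a polynomial $P\ge0$ such that $H=\Kern e^{-P}$ satisfies $e^{|\cdot|}DH\in L^1\cap L^\infty$ for all left-invariant differential operators $D$. Thus $H$ is a Schwartz function. Moreover $L_iH=\Kern(\lambda_ie^{-P})$.
\item[(d)] In any unitary representation $\pi$, the $d\pi(L_i)$ are essentially self-adjoint and commute strongly, and $f(d\pi(L))=\pi(\breve f)$ for test functions $f$ with $\breve f\in L^1$ \cite[Proposition 3.7]{M1}.
\end{itemize}
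For continuous $f$, the spectral theorem gives
\begin{equation}\label{eq:sup}
\sup\nolimits_{\supp\sigma}|f|=\|f(L)\|_{2\to2}\le\|\breve f\|_1 .
\end{equation}

Let $\Delta_j$ ($j\in\N$) be the usual Littlewood-Paley operators on $\R^n$, so that $\Delta_jf$ has frequencies in $\{|\xi|\le2^{j+1}\}$. On $\R^{n_1}\times\dots\times\R^{n_\ell}$ let $\Delta_j=\Delta_{j_1}\otimes\dots\otimes\Delta_{j_\ell}$ for $j\in\N^\ell$. We set
\[
\|f\|_{B^\beta_q}=\sup_{j\in\N}2^{j\beta}\|\Delta_jf\|_q,\qquad
\|f\|_{S^{\vec\beta}_qB}=\sup_{j\in\N^\ell}2^{j\cdot\vec\beta}\|\Delta_jf\|_q .
\]
These norms are dominated by the Sobolev and Besov norms used in \cite{M2}; as all conditions on the order are strict, the scales are interchangeable. For $q<2$, Bernstein's inequality gives $B^\beta_q\subseteq B_2^{\beta-n/q+n/2}$, and likewise with several parameters. So, under \eqref{eq:threshold}, the case $q<2$ reduces to $q=2$.

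The choice of the cut-off affects only the constants. We take $0\le\eta\in\D(\Rn)$ with $\sum_{k\in\Z}\eta\circ\epsilon_{2^k}=1$ off the origin. The orders in our theorems always exceed $n/q$ (Proposition~\ref{prp:I}). Therefore a multiplier of finite norm has a bounded representative that is continuous off the origin (with several parameters, where no $\lambda_l$ vanishes). Since $\sigma$ may be singular, this representative is always the one meant.

\section{Weighted estimates}\label{s:weighted}

Fix a non-zero real function $\chi\in\D(\Rn)$, on which constants may depend. Let $K=\supp\chi$, let $\D_K$ be the space of smooth functions supported in $K$, and put
\[
\|f\|_{(\theta)}=\int_G|\breve f(x)|\,\langle x\rangle^\theta\,dx .
\]
We start with a rough estimate. All that matters is that its loss of derivatives does not depend on $N$.

\begin{lem}\label{lem:crude}
If $f\in\D_K$, then $\breve f$ is a Schwartz function and
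\[
\|\wt^N\breve f\|_2\le C_N\|f\|_{C^{N+n+2}}\qquad\text{for all $N\in\N$.}
\]
\end{lem}
\begin{proof}
Let $A_0,A_1,\dots,A_n$ be the operators with multipliers $e^{-P},\lambda_1e^{-P},\dots,\lambda_ne^{-P}$. By (c) and Young's inequality, they are bounded both on $L^2(G)$, where they are self-adjoint, and on $L^2(G,e^{2|x|}dx)$. For $\xi\in\R^{1+n}$, the function $u_\xi=e^{i\xi\cdot A}H$ therefore satisfies $\|u_\xi\|_2=\|H\|_2$ and $\|e^{|\cdot|}u_\xi\|_2\le Ce^{C|\xi|}$. With $t=(1+|\xi|)^{-1}$, H\"older's inequality gives $\|e^{t|\cdot|}u_\xi\|_2\le C$, whence
\[
\|\wt^Nu_\xi\|_2\le C_N(1+|\xi|)^N .
\]
Choose $\psi\in\D(\left]0,\infty\right[)$ equal to $1$ on $e^{-P}(K)$, and let $F(y_0,y)=\psi(y_0)y_0^{-1}f(y/y_0)$. Then $f(L)=F(A)A_0$, so that
\[
\breve f=F(A)H=(2\pi)^{-1-n}\int\hat F(\xi)\,u_\xi\,d\xi .
\]
The estimate follows, because $|\hat F(\xi)|\le C_M\|f\|_{C^M}(1+|\xi|)^{-M}$ for every $M$. Finally, $D\breve f=\Kern(fe^P)*DH$ decays rapidly for every left-invariant $D$.
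\end{proof}

Consequently, a multiplier that varies at scale $1/R$ has a kernel concentrated on a ball of radius little more than $R$.

\begin{lem}\label{lem:local}
Let $R\ge1$ and $0<\theta\le1$. Suppose that $f\in\D_K$ and $\|f\|_{C^N}\le c_NR^{N+n}$ for all $N$. Then
\[
\|f\|_{(\theta)}\le2R^{2\theta}\int_{B_{R^{1+\theta}}}|\breve f|+C,
\]
where $C$ depends on $\theta$ and $(c_N)_N$, but not on $R$ or $f$.
\end{lem}
\begin{proof}
On $B_{R^{1+\theta}}$ we have $\wt^\theta\le2R^{2\theta}$. For any $a\ge0$, Lemma~\ref{lem:crude} gives
\begin{equation}\label{eq:tail}
\|\wt^a\breve f\|_{L^2(G\setminus B_{R^{1+\theta}})}\le C_Nc_{N+n+2}\,R^{(1+\theta)(a-N)+N+2n+2}\le C
\end{equation}
once $N$ is large enough. Take $a=Q+1$ and use $\wt^{-Q}\in L^2$.
\end{proof}

Choose $\Psi\in\Sz(\R^n)$ with $\hat\Psi=1$ on $\{|\xi|\le2\}$, and define
\[
\Psi_j=2^{jn}\Psi(2^j\cdot),\qquad U_jg=\chi\cdot(\Psi_j*g)\in\D_K\qquad(j\in\N,\ g\in\Sz(\R^n)).
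\]
If $f$ is continuous and $\chi=1$ on its support, then $\Delta_jf\in\Sz(\R^n)$ and $U_j\Delta_jf=\chi\Delta_jf$. Hence
\begin{equation}\label{eq:dec}
f=\textstyle\sum_jU_j\Delta_jf\qquad\text{uniformly.}
\end{equation}

Let $0\le d\le n$. A Radon measure $\mu$ on $\Rn$ is \emph{locally $d$-bounded} if, for $0\le\gamma<d$, one has $\mu(B(\lambda,r))\le Cr^\gamma$ for small $r$, locally uniformly in $\lambda$. Smoothing such a measure at scale $2^{-j}$ produces the Hilbert spaces that we need.

\begin{lem}\label{lem:weights}
Let $\mu$ be locally $d$-bounded and $\theta>0$. There are bounded functions $v_j>0$ on $\R^n$ such that, for $g\in\Sz(\R^n)$, $N\in\N$ and $q\in[2,\infty]$,
\begin{gather}
\label{eq:v1}\|U_jg\|_{L^2(\mu)}\le C\|g\|_{L^2(v_j)},\qquad\|U_jg\|_{C^N}\le C_N2^{j(N+n)}\|g\|_{L^2(v_j)},\\
\label{eq:v2}\|v_j\|_{(q/2)'}^{1/2}\le C\,2^{j(n-d+\theta)/q}.
\end{gather}
\end{lem}
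\begin{proof}
Let $\mu_0\neq0$ be the restriction to $K$ of the sum of $\mu$ and Lebesgue measure, and let $\gamma=\max\{d-\theta,0\}$. Then $\mu_0(B(\lambda,r))\le Cr^\gamma$ for all $\lambda$ and $r$. Put
\[
R=2^j,\qquad\Phi_j(\lambda)=R^n(1+R|\lambda|)^{-n-1},\qquad v_j=\Phi_j*\mu_0 .
\]
We have $\|v_j\|_1\le C$ and $\|v_j\|_\infty\le CR^n\sum_{i\ge0}2^{-i(n+1)}(2^i/R)^\gamma\le CR^{n-\gamma}$, which imply \eqref{eq:v2}. Since $|\partial^\alpha\Psi_j|\le C_\alpha R^{|\alpha|}\Phi_j$, the Cauchy-Schwarz inequality yields
\[
|\partial^\alpha(\Psi_j*g)|^2\le C_\alpha R^{2|\alpha|}\,\Phi_j*|g|^2 .
\]
Integrating the case $\alpha=0$ against $\mu_0$ gives the first bound in \eqref{eq:v1}. For $\lambda,\lambda'\in K$ we have $\Phi_j(\lambda-\cdot)\le CR^{n+1}\Phi_j(\lambda'-\cdot)$, and integration in $\lambda'$ shows that $\Phi_j(\lambda-\cdot)\le CR^{n+1}v_j$. This gives the second bound.
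\end{proof}

The geometry of $G$ and $L$ enters through the following condition, where $s\ge0$.
\begin{quote}
{\bf Hypothesis \HP{s}{d}.} For each $\alpha>s$ there is a locally $d$-bounded measure $\mu$ such that, for every compact $K\subseteq\Rn$,
\[
\int_{B_r}|\breve f|\le C_K\,r^\alpha\|f\|_{L^2(\mu)}\qquad(f\in\D_K,\ r\ge1).
\]
\end{quote}

\begin{prp}\label{prp:hilbert}
Assume \HP{s}{d}, and let $q\in[2,\infty]$ and $\beta>s+(n-d)/q$. There are $\theta>0$ and bounded functions $w_j>0$ such that, for all $j\in\N$ and $g\in\Sz(\R^n)$,
\begin{equation}\label{eq:hilbert}
\|U_jg\|_{(\theta)}\le\|g\|_{L^2(w_j)},\qquad\|w_j\|_{(q/2)'}^{1/2}\le C\,2^{j\beta}.
\end{equation}
\end{prp}
\begin{proof}
Choose $\theta\in\left]0,1\right]$ so small that $b=2\theta+(1+\theta)(s+\theta)$ satisfies $b+(n-d+\theta)/q\le\beta$. Let $\mu$ correspond to $\alpha=s+\theta$, and take $v_j$ from Lemma~\ref{lem:weights}. If $\|g\|_{L^2(v_j)}=1$, then \eqref{eq:v1}, the hypothesis and Lemma~\ref{lem:local} with $R=2^j$ give $\|U_jg\|_{(\theta)}\le C2^{jb}$. Set $w_j=C^24^{jb}v_j$.
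\end{proof}

\section{Improved weighted estimates}\label{s:improved}

We now verify \HP{s}{d} in the cases \eqref{eq:sd}. Only the last one takes any work.

Let $\lie z$ be the center of $\lie g$, and $\lie y=\{Y\in\lie g:[\lie g,Y]\subseteq\lie z\}$. For $x\in\lie g$ and $\tau\in\lie z^*$, let $J(x,\tau)\in\lie y^*$ be the functional $Y\mapsto\tau([x,Y])$. As in \cite{M2}, $G$ is called \emph{$h$-capacious} if there are linearly independent homogeneous $\omega_1,\dots,\omega_h\in\lie g^*$ and linearly independent homogeneous $z_1,\dots,z_h\in\lie z$ with
\begin{equation}\label{eq:cap}
|\omega_i(x)|\,|\tau(z_i)|\le|J(x,\tau)|\qquad(x\in\lie g,\ \tau\in\lie z^*,\ i=1,\dots,h).
\end{equation}
By the Jacobi identity, $[[\lie g,\lie g],\lie y]=0$. So the $\omega_i$ vanish on $\lie z+[\lie g,\lie g]$, and $\omega=(\omega_1,\dots,\omega_h)$ is a homomorphism of $G$ onto $\R^h$.

\begin{lem}\label{lem:HZ}
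Let $G$ be $h$-capacious, $0<\gamma<1/2$ and $W=\prod_i|\omega_i|^\gamma$. There is an $\epsilon_t$-homogeneous Radon measure $\mu$ on $\Rn$ such that, for every compact $K\subseteq\Rn$,
\[
\|W\breve f\|_2\le C_K\|f\|_{L^2(\mu)}\qquad(f\in\D_K).
\]
\end{lem}
\begin{proof}
Let $Z$ be the Fourier multiplier in the central variable with symbol $\zeta(\tau)=\prod_i|\tau(z_i)|^{-\gamma}$. As $2\gamma<1$, its domain in $L^2(G)$ contains the Schwartz class. Being a function of the central derivatives, $Z$ commutes with bounded left and right convolution operators. From $\breve f=(fe^P)(L)H$ we get
\[
\|Z\breve f\|_2=\|f\|_{L^2(\mu)},\qquad\text{where }d\mu=e^{2P}\,d\langle E(\cdot)ZH,ZH\rangle .
\]
Since $\zeta$ is homogeneous, this identity and (b) show that $\mu$ is homogeneous.

For $Y\in\lie y$, let $\partial_Y=Y-Y^R$ be the difference of the left- and right-invariant vector fields defined by $Y$. We have $\exp(-tY)\,x\exp(tY)=x+t[x,Y]$, with $[x,Y]$ central. So the Fourier transform in the central variable turns $\partial_Y$ into multiplication by $i\tau([x,Y])$. By \eqref{eq:cap},
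\[
W(x)\le\zeta(\tau)|J(x,\tau)|^{h\gamma}\le C\zeta(\tau)\Bigl(1+\sum_Y|\tau([x,Y])|^h\Bigr),
\]
where $Y$ runs over a basis of $\lie y$. Plancherel's theorem on $\lie z$ then gives
\[
\|W\breve f\|_2\le C\|Z\breve f\|_2+C\sum_Y\|Z\partial_Y^h\breve f\|_2 .
\]
Let $a$ be the kernel of a function in $\D(\Rn)$ equal to $1$ on $K$. Then $a$ is a Schwartz function and $\breve f=a*\breve f*a$. Therefore
\[
Z\partial_Y^h\breve f=\sum_{i=0}^h\binom hi\,\bigl((-Y^R)^ia\bigr)*Z\breve f*\bigl(Y^{h-i}a\bigr),
\]
and Young's inequality bounds the $L^2$ norm of this by $C_K\|Z\breve f\|_2$.
\end{proof}

\begin{theo}\label{thm:P}
Hypothesis \HP{s}{d} holds in each of the cases \eqref{eq:sd}.
\end{theo}
\begin{proof}
Every homogeneous Radon measure on $\Rn$ is locally $1$-bounded. Indeed, its image under a homogeneous norm that is smooth off the origin has the form $c\,t^{\kappa-1}dt$, and such a norm varies by $O(r)$ on $B(\lambda,r)$, locally uniformly in $\lambda$. The first two cases thus follow from (b) and $\int_{B_r}|\breve f|\le Cr^{Q/2}\|f\|_{L^2(\sigma)}$.

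In the third case, by Lemma~\ref{lem:HZ} and the Cauchy-Schwarz inequality, it suffices to show that $\int_{B_r}W^{-2}\le Cr^{Q-2h\gamma}$ for $r\ge1$, since $\gamma$ can be taken close to $1/2$. Write $W^{-2}=F\circ\omega$ with $F(u)=\prod_i|u_i|^{-2\gamma}$. A linear section of $\omega$ shows that each $u\in[-r,r]^h$ equals $\omega(x_u)$ for some $x_u\in B_{Cr}$. Translating by $x_u$ gives
\[
\int_{B_r}F(\omega(x))\,dx\le\int_{B_{(C+1)r}}F(\omega(x)-u)\,dx .
\]
Now average over $u\in[-r,r]^h$. The mean of $F(y-u)$ is at most $Cr^{-2h\gamma}$ uniformly in $y$, and the claim follows.
\end{proof}

\section{Mihlin-H\"ormander multipliers}\label{s:mihlin}

The first theorem is stated in \cite{M2} under the following condition, where $q\in[1,\infty]$.
\begin{quote}
{\bf Hypothesis \HI{q}{s}.} For each $\beta>s$ and each compact $K\subseteq\Rn$, one has $\|\breve f\|_1\le C_{K,\beta}\|f\|_{B^\beta_q}$ for $f\in\D_K$.
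\end{quote}
There it is imposed on a single compact set whose interior meets every orbit of the dilations in $\Rn$. This is equivalent, by (b) and a partition of unity.

\begin{prp}\label{prp:I}
(i) \HP{s}{d} implies \HI{q}{s+n/q-d/\max\{2,q\}} for all $q\in[1,\infty]$.

(ii) If \HI{q}{s} holds, then $s\ge n/q$, and for each $\beta>s$ there is $\theta>0$ such that
\begin{equation}\label{eq:Lq}
\|U_jg\|_{(\theta)}\le C\,2^{j\beta}\|g\|_q\qquad(j\in\N,\ g\in\Sz(\R^n)).
\end{equation}
\end{prp}
\begin{proof}
(i) We may assume that $q\ge2$, and that $\chi=1$ on the given compact set. By H\"older's inequality, \eqref{eq:hilbert} implies \eqref{eq:Lq} for every $\beta>s+(n-d)/q$. Apply this with $g=\Delta_jf$ and sum the series \eqref{eq:dec}.

(ii) By \eqref{eq:sup}, evaluation at a non-zero point of $\supp\sigma$ is bounded in the $B^\beta_q$ norm for all $\beta>s$. This forces $s\ge n/q$. If $\|g\|_q=1$, Young's inequality gives
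\[
\|\partial^\alpha U_jg\|_q\le C_\alpha2^{j|\alpha|},\qquad\|\partial^\alpha U_jg\|_\infty\le C_\alpha2^{j(|\alpha|+n)} .
\]
The first bounds imply $\|U_jg\|_{B_q^{s+\theta}}\le C2^{j(s+\theta)}$, so the hypothesis gives $\|U_jg\|_{(0)}\le C2^{j(s+\theta)}$. The second bounds allow us to apply Lemma~\ref{lem:local}, and $\|U_jg\|_{(\theta)}\le C2^{j(s+3\theta)}$. Take $\theta$ small.
\end{proof}

From now on we assume that $\chi=1$ on $\supp\eta$, and write $f^{[k]}=f\circ\epsilon_{2^{-k}}$. For $\theta>0$, let $\MM_\theta$ be the set of finite sums
\[
\textstyle\sum_{k\in\Z}f_k^{[k]}\qquad\text{with }f_k\in\D_K,\quad\|f_k\|_{(\theta)}\le1 .
\]
This set is closed under conjugation, because the kernel of $\bar f$ is $\overline{\breve f(x^{-1})}$. For a finite family of operators $T_i$, let $[T_i]_p$ be the least constant $A$ such that
\[
\bigl\|\bigl(\textstyle\sum_i|T_i\phi|^2\bigr)^{1/2}\bigr\|_p\le A\|\phi\|_p .
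\]
Both multiplier theorems rest on the next result.

\begin{prp}\label{prp:CZ}
(i) If $m\in\MM_\theta$, then $m(L)$ is of weak type $(1,1)$ and bounded on $L^p(G)$ for $1<p<\infty$.

(ii) If $m_c=\sum_{i=1}^Nc_im_i$ belongs to $\MM_\theta$ for every unit vector $c\in\C^N$, then $[m_i(L)]_p\le C$ for $2\le p<\infty$.

The bounds are independent of $m$, $N$ and the $m_i$.
\end{prp}
\begin{proof}
We first show that every $m=\sum_kf_k^{[k]}\in\MM_\theta$ satisfies
\begin{equation}\label{eq:horm}
\sup_{\supp\sigma}|m|\le C,\qquad\int_{|x|_\delta\ge2|z|_\delta}|\breve m(z^{-1}x)-\breve m(x)|\,dx\le C\quad(z\in G).
\end{equation}
The first bound follows from \eqref{eq:sup} and (b), since the sets $\epsilon_{2^k}K$ have bounded overlap. For the second, write $\breve f_k=a*\breve f_k$ with $a$ a fixed Schwartz function, as in Lemma~\ref{lem:HZ}. Then
\[
\|\breve f_k(z^{-1}\cdot)-\breve f_k\|_1\le\|a(z^{-1}\cdot)-a\|_1\le C|z|_\delta,\qquad\int_{|x|_\delta\ge|z|_\delta}|\breve f_k|\le C|z|_\delta^{-\theta}.
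\]
After rescaling, $f_k^{[k]}$ contributes at most $C\min\{2^k|z|_\delta,(2^k|z|_\delta)^{-\theta}\}$ to the integral in \eqref{eq:horm}. The sum of these terms over $k$ is bounded.

Under the hypothesis of (ii), consider the operator $TF=\sum_im_i(L)F_i$ on $\C^N$-valued functions. On $\supp\sigma$ we have $\sum_i|m_i|^2=\sup_{|c|=1}|m_c|^2\le C$. By the spectral theorem, $T^*$ and hence $T$ are bounded on $L^2$.

Given $F\in L^1$ and $t>0$, take the Calder\'on-Zygmund decomposition $F=F_0+\sum_\iota b_\iota$ \cite[\S I.4]{St}. Here $|F_0|\le Ct$, each $b_\iota$ has integral zero and is supported in a ball $y_\iota V_{r_\iota}$, and
\[
\|F_0\|_1+\textstyle\sum_\iota\|b_\iota\|_1+t\sum_\iota|V_{r_\iota}|\le C\|F\|_1 .
\]
The balls are selected using only $|F|$, so the constants do not depend on $N$. Since $c\mapsto\breve m_c$ is linear and $\int b_\iota=0$,
\[
Tb_\iota(y_\iota x)=\int_{V_{r_\iota}}\bigl(\breve m_{b_\iota(y_\iota z)}(z^{-1}x)-\breve m_{b_\iota(y_\iota z)}(x)\bigr)\,dz .
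\]
Integrate over $x\notin V_{2r_\iota}$ first. For each fixed $z$ only the single multiplier $m_{b_\iota(y_\iota z)}$ occurs, so \eqref{eq:horm} bounds the inner integral by $C|b_\iota(y_\iota z)|$. Thus the integral of $|Tb_\iota|$ off $y_\iota V_{2r_\iota}$ is at most $C\|b_\iota\|_1$. Together with $\|TF_0\|_2^2\le Ct\|F\|_1$, this gives $|\{|TF|>t\}|\le C\|F\|_1/t$.

By the Marcinkiewicz interpolation theorem, $T$ is bounded on $L^p$ for $1<p\le2$. Applying this to the $\bar m_i$ and taking adjoints proves (ii). The case $N=1$ proves (i).
\end{proof}

\begin{theo}\label{thm:MH}
Assume \HI{q}{s} and let $\beta>s$; for instance, let $\beta$ satisfy \eqref{eq:threshold} with $(s,d)$ as in \eqref{eq:sd}. If $\|m\|_{M_\epsilon B^\beta_q}<\infty$, then $m(L)$ is of weak type $(1,1)$ and bounded on $L^p(G)$ for $1<p<\infty$, with norms at most $C\|m\|_{M_\epsilon B^\beta_q}$.
\end{theo}
\begin{proof}
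Let $\|m\|_{M_\epsilon B^\beta_q}=1$ and $m_k=(m\circ\epsilon_{2^k})\eta$. By \eqref{eq:Lq} with an exponent $\beta'\in\left]s,\beta\right[$, we have $\|U_j\Delta_jm_k\|_{(\theta)}\le C2^{j(\beta'-\beta)}$. So the functions
\[
\sum_{|k|\le M}\Bigl(\sum_{j\le M'}U_j\Delta_jm_k\Bigr)^{[k]}
\]
lie in a fixed multiple of $\MM_\theta$, and Proposition~\ref{prp:CZ}(i) applies to them uniformly. As $M'\to\infty$ they converge uniformly to $m\sum_{|k|\le M}\eta^{[k]}$, by \eqref{eq:dec}. As $M\to\infty$, these in turn converge boundedly to $m$ off the origin. The operators converge strongly on $L^2$, and the bounds pass to the limit by Fatou's lemma.
\end{proof}

\section{Marcinkiewicz multipliers}\label{s:marc}

For $l=1,\dots,\ell$, let $L_l$ be a homogeneous weighted subcoercive system of $n_l$ operators on a homogeneous group $G_l$. The objects attached to it carry the index $l$. Let $G$ be a connected Lie group with a right Haar measure, and let $\upsilon_l:G_l\to G$ be Lie group homomorphisms. Then $\pi_l(y)\phi(x)=\phi(x\,\upsilon_l(y))$ defines an isometric action of $G_l$ on each $L^p(G)$. We put $L_l^\flat=d\pi_l(L_l)$ and assume that all the operators in $L^\flat=(L_1^\flat,\dots,L_\ell^\flat)$ commute strongly.

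In \cite{M2} each $L_l$ is subject to a hypothesis \HJ{s}{d}. Among other things, this requires for each $\alpha>s$ a function $u>0$, a number $0\le\gamma<2\alpha$ and a locally $d$-bounded measure $\mu$ such that
\[
\wt^{-\gamma}u\in L^1,\qquad\|u^{-1/2}\breve f\|_2\le C_K\|f\|_{L^2(\mu)}\quad(f\in\D_K).
\]
These conditions give $\int_{B_r}u\le Cr^\gamma$, and so imply \HP{s}{d} by the Cauchy-Schwarz inequality. We do not need the other requirements, the main one being a maximal inequality for $\wt^{-\gamma}u$.

The following two principles are classical; see \cite{CW} for the first, while the second is due to Marcinkiewicz and Zygmund. We shall use Khinchin's inequality: for independent random signs $\varepsilon_i$ and vectors $v_i$ in a Hilbert space, $\mathbb E|\sum_i\varepsilon_iv_i|^p$ is comparable to $(\sum_i|v_i|^2)^{p/2}$, with constants depending only on $p$.

\begin{lem}\label{lem:transfer}
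Let $1<p<\infty$, and let all families be finite.

(i) If $f_i\in\D(\R^{n_l}\setminus\{0\})$, then $[f_i(L_l^\flat)]_p\le[f_i(L_l)]_p$.

(ii) The products $T_iS_j$, indexed by all pairs $(i,j)$, satisfy $[T_iS_j]_p\le C_p[T_i]_p[S_j]_p$.
\end{lem}
\begin{proof}
(i) By (d), $f_i(L_l^\flat)=\pi_l(\breve f_i)$. We compare the operators $\pi_l(k_i)$ and $\psi\mapsto\psi*k_i$ for arbitrary $k_i\in L^1(G_l)$. By approximation in $L^1$, we may assume that the $k_i$ are supported in some $V_c$. For $\phi\in L^p(G)$ and $x\in G$, let $\phi_x(y)=\phi(x\,\upsilon_l(y))1_{V_{r+c}}(y)$. Then
\[
(\pi_l(k_i)\phi)(x\,\upsilon_l(y))=\phi_x*k_i(y)\qquad\text{for $y\in V_r$.}
\]
Take $\ell^2$ norms in $i$ and integrate the $p$-th powers over $y\in V_r$ and $x\in G$. This gives $|V_r|\,[\pi_l(k_i)]_p^p\le|V_{r+c}|\,[\,\cdot*k_i]_p^p$. Let $r\to\infty$.

(ii) Apply the bound for $(T_i)$ to $\sum_j\varepsilon_jS_j\phi$, average the $p$-th powers over the signs, and use Khinchin's inequality on both sides.
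\end{proof}

\begin{theo}\label{thm:Marc}
Let $q\in[1,\infty]$. Suppose that each $L_l$ satisfies \HP{s_l}{d_l}, and that
\[
\beta_l>s_l+\frac{n_l}q-\frac{d_l}{\max\{2,q\}}\qquad(l=1,\dots,\ell).
\]
If $m(\lambda_1,\dots,\lambda_\ell)$ vanishes whenever some $\lambda_l=0$, then
\[
\|m(L^\flat)\|_{p\to p}\le C\|m\|_{M_\gimel S^{\vec\beta}_qB}\qquad\text{for $1<p<\infty$.}
\]
For $q=2$, the same conclusion holds if each $L_l$ satisfies only \HI{2}{s_l} and $\beta_l>s_l$.
\end{theo}
\begin{proof}
We may assume that $q\ge2$ and, by duality, that $p\ge2$. Choose $\beta_l'<\beta_l$ still above the threshold. For each $l$ we have \eqref{eq:hilbert} with exponent $\beta'_l$ and some weights $w_{l,j}$. This comes from Proposition~\ref{prp:hilbert} or, in the case of the last assertion, from \eqref{eq:Lq} with constant weights.

We write $\chi$, $\eta$, $U_j$, $w_j$ ($j\in\N^\ell$) for the tensor products of the one-parameter objects, and $f^{[k]}=f\circ\gimel_{(2^{-k_1},\dots,2^{-k_\ell})}$ for $k\in\Z^\ell$. Let $\Lambda=\{-M,\dots,M\}^\ell$. We claim that, for all Schwartz functions $g_k$,
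\begin{equation}\label{eq:main}
\Bigl\|\sum_{k\in\Lambda}(\chi\,U_jg_k)^{[k]}(L^\flat)\Bigr\|_{p\to p}\le C\max_{k\in\Lambda}\|g_k\|_{L^2(w_j)},
\end{equation}
with $C$ independent of $j$ and $M$.

Finite sums of tensor products are dense in the Schwartz class. So we may assume that all the $g_k$ lie in a tensor product of finite-dimensional subspaces of the $\Sz(\R^{n_l})$. Choose a basis $(e_{l,\nu_l})_{\nu_l}$ of the $l$-th subspace that is orthonormal in $L^2(w_{l,j_l})$, and put $e_\nu=e_{1,\nu_1}\otimes\dots\otimes e_{\ell,\nu_\ell}$. Then
\[
g_k=\textstyle\sum_\nu c_{k,\nu}e_\nu,\qquad\sum_\nu|c_{k,\nu}|^2=\|g_k\|_{L^2(w_j)}^2 .
\]
By \eqref{eq:hilbert}, for each $l$ the multipliers $(U_{l,j_l}e_{l,\nu_l})^{[k_l]}$, indexed by the pairs $(k_l,\nu_l)$, satisfy the hypothesis of Proposition~\ref{prp:CZ}(ii). By Lemma~\ref{lem:transfer}, therefore,
\[
[T_{k,\nu}]_p\le C,\qquad\text{where }T_{k,\nu}=(U_je_\nu)^{[k]}(L^\flat).
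\]
Similarly, the sums $\sum_{|k_l|\le M}\pm\chi_l^{[k_l]}$ lie in a fixed multiple of $\MM_\theta$. Proposition~\ref{prp:CZ}(i) and Khinchin's inequality give $[\chi_l^{[k_l]}(L_l)]_{p'}\le C$, and so, by Lemma~\ref{lem:transfer} again,
\[
[S_k]_{p'}\le C,\qquad\text{where }S_k=\chi^{[k]}(L^\flat).
\]
The operator in \eqref{eq:main} is $\sum_{k,\nu}c_{k,\nu}S_kT_{k,\nu}$, and the $S_k$ are self-adjoint. The Cauchy-Schwarz inequality, first in $\nu$ and then in $k$, yields
\[
\Bigl|\sum_{k,\nu}c_{k,\nu}\langle T_{k,\nu}\phi,S_k\psi\rangle\Bigr|\le\max_k\|g_k\|_{L^2(w_j)}\int_G\Bigl(\sum_{k,\nu}|T_{k,\nu}\phi|^2\Bigr)^{1/2}\Bigl(\sum_k|S_k\psi|^2\Bigr)^{1/2}.
\]
The integral is at most $C\|\phi\|_p\|\psi\|_{p'}$, which proves \eqref{eq:main}.

Now let $\|m\|_{M_\gimel S^{\vec\beta}_qB}=1$ and $m_k=m^{[-k]}\eta$. As in \eqref{eq:dec}, $m_k=\sum_j\chi\,U_j\Delta_jm_k$ uniformly. By H\"older's inequality and \eqref{eq:hilbert},
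\[
\|\Delta_jm_k\|_{L^2(w_j)}\le\|w_j\|_{(q/2)'}^{1/2}\|\Delta_jm_k\|_q\le C\,2^{j\cdot(\vec\beta'-\vec\beta)} .
\]
Take $g_k=\Delta_jm_k$ in \eqref{eq:main} and sum over $j\in\N^\ell$. This bounds the $L^p$ norm of the operator with multiplier $m\sum_{k\in\Lambda}\eta^{[k]}$, uniformly in $M$. Since $m$ vanishes when some $\lambda_l=0$, these multipliers converge to $m$ boundedly and everywhere as $M\to\infty$. The operators converge strongly on $L^2$, and the theorem follows.
\end{proof}

\section{Examples and further remarks}

\subsection{M\'etivier groups}
A M\'etivier group is a $2$-step group for which $|J(x,\tau)|\ge c\operatorname{dist}(x,\lie z)\,|\tau|$ with $c>0$. This forces $[\lie g,\lie g]=\lie z$. For $x\notin\lie z$, the map $J(x,\cdot)$ embeds $\lie z^*$ in $(\lie g/\lie z)^*$, so there is room to choose $h=\dim\lie z$ functionals in \eqref{eq:cap}. Hence $Q-h=\dim G$. Both $Q$ and $h$ add under direct products. For products of M\'etivier and Euclidean groups we thus recover the value $s=(\dim G)/2$ of \cite{M2}.

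\subsection{Other $L^1$ estimates}
The last assertion of Theorem~\ref{thm:Marc} goes beyond \cite[Theorem 5.7]{M2}, since it does not matter how the $L^1$ estimate was obtained. For example, let $L$ be the sublaplacian on the free $2$-step group on three generators, for which $Q=9$. The $L^1$ kernel estimate of \cite{MM} is \HI{2}{3}. For such a factor, the condition $\beta_l>3$ with $q=2$ is therefore enough, in place of the condition $\beta_l>9/2$ given by \eqref{eq:sd}.

\subsection{Groups of polynomial growth}
Lemmata~\ref{lem:crude}--\ref{lem:weights} do not use homogeneity, and they also give the weighted estimates of \cite[Theorem 2.7]{M2} on any Lie group of polynomial growth. Suppose that $\sigma$ is locally $d$-bounded near $K$. Use the Plancherel formula and \eqref{eq:v1} on the ball of radius $2^{j(1+\theta)}$, and \eqref{eq:tail} outside it. With \eqref{eq:v2}, this gives $\|\wt^a\Kern U_jg\|_2\le C2^{j\beta}\|g\|_q$ for $q\ge2$ and $\beta>a+(n-d)/q$. Summing \eqref{eq:dec} yields the weighted $L^2$ estimate. Derivatives and exponents $p>2$ then follow from $D\breve f=\Kern(fe^P)*DH$ and Young's inequality, and exponents $p<2$ from H\"older's inequality.

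\end{document}
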